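\documentclass[11pt,leqno,a4paper,oneside]{amsart}

\usepackage{amssymb,amsthm,enumerate,array}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\let\wt=\widetilde
\let\wh=\widehat

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{proba}{Problem}
\renewcommand{\theproba}{\Alph{proba}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Trivial source characters in cyclic blocks by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koshitani and Lassueur on the ordinary characters of trivial source modules in $p$-blocks with cyclic defect groups, for $p$ odd. A rationality argument shows that the exceptional constituents of such a character are determined by their number, through an expansion in base $p$.
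\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $G$ be a finite group, and let $(K,\cO,k)$ be a large enough $p$-modular system. Let $\bB$ be a block of $kG$ with a non-trivial cyclic defect group $D$ of order $p^n$ and with inertial index $e$. A trivial source $\bB$-module $X$ has exactly one trivial source lift to $\cO$, and so it has a well-defined ordinary character $\chi_X$. This article gives a simpler proof of the answer found by Koshitani and Lassueur \cite{KL21} to the following problem.

\begin{proba}\label{prob}
For each trivial source $\bB$-module $X$, write $\chi_X$ as a sum of irreducible characters.
\end{proba}

Janusz \cite{Jan69} described the indecomposable $\bB$-modules by paths on the Brauer tree. Hiss and Naehrig \cite{HN12} determined the liftable ones, and Hiss and Lassueur \cite{HL21} located the trivial source modules among them. Special cases of Problem~\ref{prob} were treated by Koshitani and Kunugi \cite{KK10} and, for Scott modules, by Takahashi \cite{Tak12}.

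For $e>1$, the results of \cite{HN12,HL21} give the non-exceptional constituents of $\chi_X$ and the \emph{number} of its exceptional constituents. They do not say which exceptional characters occur, and this depends on the choice of the lift. Already for $\bB=kD$, any $r$ distinct linear characters add up to the character of some lift of the indecomposable module of dimension $r$. Finding the exceptional constituents is the subject of \cite{KL21}. The proof there first computes the characters of iterated relative syzygies over $\cO D$. It carries them to a centraliser by a Morita equivalence, to a normaliser by Clifford theory, and to $G$ by the perfect isometry of a Rickard complex. Two candidates remain, and the number of constituents decides between them.

Our observation is that this number suffices from the outset. The exceptional characters are labelled by non-trivial characters of $D$. Sorting the labels by their kernels gives $n$ layers, of sizes
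\[
\tfrac{p-1}{e}\,p^{n-1},\ \ldots,\ \tfrac{p-1}{e}\,p,\ \tfrac{p-1}{e}\,.
\]
Permutation characters are rational-valued, and it follows that the exceptional constituents of $\chi_X$ form a union of layers. A union of layers is determined by its size. Hence, to prove a formula for $\chi_X$, it is enough to count its terms.

In this way we obtain the main theorem of \cite{KL21} in all its cases. It is Theorem~\ref{thm:main} below, stated once the notation is available; Remark~\ref{rem:reading} records a correction to one of its formulae. We use no result proved in \cite{KL21}. Besides the standard facts needed to define the labels, we quote one theorem from \cite{HN12} and one from \cite{HL21}, both of which are also inputs to \cite{KL21}. The ingredients of the rationality argument are classical; see \cite[Lemma~II.12.6]{Lan83} and \cite[\S52]{The95}. Rationality is also used in \cite[\S3.1]{HL22}, to identify the non-exceptional character of a nilpotent cyclic block.

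Section~\ref{sec:prelim} contains the notation and the quoted results, and the proof takes three steps. Section~\ref{sec:rational} proves the rationality statement, Section~\ref{sec:count} does the counting, and Section~\ref{sec:main} deduces the theorem. As in \cite{KL21}, the prime $2$ is excluded; our treatment of the case $e=1$ needs $p-1\geq 2$.

\section{Notation and quoted results}\label{sec:prelim}

\subsection{General notation}
The ring $\cO$ is a complete discrete valuation ring. Its residue field $k$ is algebraically closed of characteristic $p\geq3$, and its field of fractions $K$ has characteristic zero and contains a root of unity of order $\exp(G)$. Modules are finitely generated, and $\ell(X)$ is the composition length of $X$. Trivial source modules are indecomposable by convention. If $X$ is one, then $\wh X$ denotes its unique lift which is a direct summand of a permutation $\cO G$-lattice, and $\chi_X$ is the character of $\wh X$.

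\subsection{Blocks with cyclic defect groups}
We refer to \cite{Dad66} and \cite[\S\S3--4]{HL21} for the following facts. Let $D_h$ be the subgroup of $D$ of order $p^h$. The inertial index $e$ divides $p-1$, and we put $m:=(p^n-1)/e$. As in the main theorem of \cite{KL21}, we assume throughout that $m>1$.

The block $\bB$ has $e$ non-exceptional characters $\chi_1,\ldots,\chi_e$ and $m$ exceptional characters $\chi_\lambda$ $(\lambda\in\Lambda)$. For $\Lambda'\subseteq\Lambda$ put $\chi_{\Lambda'}:=\sum_{\lambda\in\Lambda'}\chi_\lambda$. The Brauer tree has vertex set $\Irr^\circ(\bB):=\{\chi_1,\ldots,\chi_e,\chi_\Lambda\}$. Its edges are the simple $\bB$-modules, and the edges at each vertex are cyclically ordered. The projective cover of an edge affords the sum of the two ends of this edge. We write $\chi>0$ or $\chi<0$ according to the sign of the vertex $\chi$ on a generator of $D_1$. Adjacent vertices have opposite signs.

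A \emph{hook} at a vertex $\chi$ is a uniserial module whose composition factors run round $\chi$ once, or $m$ times if $\chi=\chi_\Lambda$. If $e>1$, then every lift of such a hook affords $\chi$. If $e=1$, then the unique projective indecomposable $\bB$-module is uniserial of length $p^n$, every indecomposable $\bB$-module is a quotient of it, and every irreducible character of $\bB$ reduces to the unique irreducible Brauer character.

\subsection{The module $W$ and the labels of the exceptional characters}\label{ssec:labels}
Put $C:=C_G(D_1)$. Let $\bc$ be a block of $C$ with defect group $D$ which is covered by the Brauer correspondent of $\bB$ in $N_G(D_1)$. Let $\iota\in(\cO C)^D$ be a source idempotent of the lift of $\bc$ to $\cO$. The block $\bc$ is nilpotent, so Puig's theorem \cite[Theorem~8.11.5]{Lin18} gives an isomorphism of interior $D$-algebras
\[
\iota\,\cO C\,\iota\cong\End_\cO(\wt W)\otimes_\cO\cO D\,.
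\]
Here $\wt W$ is an indecomposable endo-permutation $\cO D$-lattice with vertex $D$ and determinant $1$. Its character $\rho$ takes its values in $\IZ\setminus\{0\}$, and $\Irr(\bc)=\{\psi_\lambda\mid\lambda\in\Irr(D)\}$, where the labels are defined by the rule
\begin{equation}\label{eq:psi}
\text{if $V$ affords $\psi_\lambda$, then the $KD$-module $\iota V$ affords $\rho\lambda$.}
\end{equation}
See \cite[\S52]{The95}.

The inertial quotient of $\bB$ acts on $\Irr(D)\setminus\{1_D\}$, preserving kernels, with orbits of length $e$. The index set $\Lambda$ is a set of representatives of these orbits. The exceptional characters are labelled so that, for a fixed sign $\delta$,
\begin{equation}\label{eq:chi}
1_{\bB}\cdot\Ind_C^G(\psi_\lambda-\psi_{\lambda'})=\delta(\chi_\lambda-\chi_{\lambda'})\qquad(\lambda,\lambda'\in\Lambda),
\end{equation}
where $1_\bB\cdot$ denotes projection onto $\IZ\Irr(\bB)$; see \cite{Dad66} and \cite[Theorem~11.10.2]{Lin18}. This is the labelling adopted in \cite[\S\S5--6]{KL21}, where the induction is performed in stages through $N_G(D_1)$.

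\begin{nota}\label{nota:W}
Put $W:=k\otimes_\cO\wt W$. This is the endo-permutation module which, with the Brauer tree and its signs, determines the source algebra of $\bB$ \cite[Theorem~2.7]{Lin96}. In terms of relative Heller operators,
\[
W\cong\Omega_{D/D_{i_0}}\circ\cdots\circ\Omega_{D/D_{i_s}}(k)\qquad\text{with }0<i_0<\cdots<i_s<n,
\]
where $s=-1$ if $W\cong k$; see \cite[\S4.5]{HL21}. For $1\leq i\leq n$, let $t(i)$ be the largest $j$ with $i_j<i$, and let $t(i):=-1$ if there is no such $j$. Put
\[
\ell_i:=\sum_{j=0}^{t(i)}(-1)^jp^{\,i-i_j}+(-1)^{t(i)+1},\qquad L_i:=\ell_i\,p^{\,n-i}.
\]
The integer $\ell_i$ is the dimension of the cap of $\Res^D_{D_i}(W)$, but only the displayed formula will be needed.
\end{nota}

\subsection{Liftable modules}\label{ssec:paths}
An indecomposable $\bB$-module which is neither simple nor projective is determined by a \emph{path} on the Brauer tree, a \emph{direction} and a \emph{multiplicity} $\mu$; see \cite{Jan69} and \cite[Appendix~A]{HL21}. The path is a sequence of edges lying alternately in the head and in the socle. The direction records whether its first and last edges lie in the head $(1)$ or in the socle $(-1)$. For the paths below, $\mu$ is the multiplicity, as a composition factor, of an edge of the path adjacent to $\chi_\Lambda$.

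Assume $e>1$. Let $\chi_{x_0},\ldots,\chi_{x_l},\chi_\Lambda$, with $l\geq0$, be the vertices on the geodesic from a non-exceptional vertex $\chi_{x_0}$ to $\chi_\Lambda$. Let $F$ be the first edge of this geodesic, and let $\gamma$ be the walk along it from $\chi_{x_0}$ to $\chi_\Lambda$ and back. We need six types of modules, numbered as in \cite{KL21}. In types (4)--(6), the edges $E$ and $E'$ differ from $F$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|l}
\text{type}&\text{path}&\text{condition}&\text{direction}&\text{multiplicity}\\ \hline
(2)&\gamma&\chi_{x_0}\text{ is a leaf}&(1,-1)&2\leq\mu\leq m\\
(3)&\gamma&l=0\text{ and }\chi_\Lambda\text{ is a leaf}&(-1,1)&2\leq\mu\leq m-1\\
(4)&(\gamma,E')&E'\text{ succeeds }F\text{ around }\chi_{x_0}&(1,1)&2\leq\mu\leq m\\
(5)&(E,\gamma)&F\text{ succeeds }E\text{ around }\chi_{x_0}&(-1,-1)&2\leq\mu\leq m\\
(6)&(E,\gamma,E')&E'\text{ succeeds }E\text{ around }\chi_{x_0}&(-1,1)&2\leq\mu\leq m\\
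(7)&(E,E')&E'\text{ succeeds }E\text{ around }\chi_\Lambda&(-1,1)&1\leq\mu\leq m-1
\end{array}
\]

\begin{thm}[{\cite{HN12}, in the form of \cite[Theorem~A.1(d)]{HL21}}]\label{thm:HN}
Assume $e>1$, and let $\chi$ be the character of a lift of a module of one of the types above.
\begin{enumerate}[\rm(a)]
\item In types {\rm(2), (4), (5), (6)} we have $\chi=\sum_{z=0}^l\chi_{x_z}+\chi_{\Lambda'}$ for some $\Lambda'\subseteq\Lambda$ with $|\Lambda'|=\mu-1$.
\item In types {\rm(3), (7)} we have $\chi=\chi_{\Lambda'}$ for some $\Lambda'\subseteq\Lambda$ with $|\Lambda'|=\mu$.
\end{enumerate}
\end{thm}

\subsection{The position of the trivial source modules}
The stable Auslander--Reiten quiver of $\bB$ is a tube with $p^n-1$ rows. One boundary row consists of the hooks at the positive vertices, and the other of the hooks at the negative vertices. The next result is needed only for parts (a) and (b)(1) of Theorem~\ref{thm:main}.

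\begin{thm}[{\cite[Theorems~5.1 and~5.3(a)]{HL21}}]\label{thm:HL}
A trivial source $\bB$-module $X$ with vertex $D_i\neq1$ lies at distance $L_i-1$ from the row of hooks at the positive vertices. In particular, if $e=1$, then $\ell(X)=L_i$ when $\chi_1>0$, and $\ell(X)=p^n-L_i$ when $\chi_1<0$.
\end{thm}

\section{Step 1: Rationality of the exceptional part}\label{sec:rational}

\begin{nota}
For $0\leq h\leq n-1$, the $h$-th \emph{layer} of $\Lambda$ is
\[
\Lambda_h:=\{\lambda\in\Lambda\mid\ker\lambda=D_h\}.
\]
The layers partition $\Lambda$. We call a subset of $\Lambda$ \emph{rational} if it is a union of layers.
\end{nota}

\begin{prop}\label{prop:rational}
Let $X$ be a trivial source $\bB$-module. Then $\langle\chi_X,\chi_\lambda\rangle$ is constant as $\lambda$ runs through a layer. In particular, if the exceptional part of $\chi_X$ is $\chi_{\Lambda'}$, then $\Lambda'$ is rational.
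\end{prop}

\begin{proof}
Consider the character
\[
\eta:=\sum_{\lambda\in\Irr(D)}\langle\Res^G_C(\chi_X),\psi_\lambda\rangle\,\lambda
\]
of $D$. The idempotent $\iota$ annihilates the simple $KC$-modules outside $\bc$, so \eqref{eq:psi} shows that the $\cO D$-lattice $\iota\wh X$ affords $\rho\eta$. As $\iota$ commutes with $D$, this lattice is a direct summand of $\Res^G_D(\wh X)$, and hence of a permutation $\cO D$-lattice. Since $D$ is a $p$-group, it is itself a permutation lattice. Thus $\rho\eta$ is integer-valued. The values of $\rho$ are non-zero integers, so $\eta$ is rational-valued.

Let $\lambda$ and $\lambda'$ lie in the same layer. They are Galois conjugate, so they have the same multiplicity in $\eta$. As $\chi_X$ belongs to $\bB$, equation \eqref{eq:chi} and Frobenius reciprocity give
\[
\delta\,\langle\chi_X,\chi_\lambda-\chi_{\lambda'}\rangle
=\langle\Res^G_C(\chi_X),\psi_\lambda-\psi_{\lambda'}\rangle
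=\langle\eta,\lambda-\lambda'\rangle=0.\qedhere
\]
\end{proof}

\section{Step 2: Counting exceptional characters}\label{sec:count}

\begin{lem}\label{lem:digits}
The size of a rational subset of $\Lambda$ is divisible by $(p-1)/e$. Two rational subsets of the same size are equal.
\end{lem}

\begin{proof}
The group $D/D_h$ has $(p-1)p^{n-1-h}$ faithful linear characters, so $|\Lambda_h|=\frac{p-1}{e}\,p^{n-1-h}$. If $\Lambda'=\bigcup_{h\in H}\Lambda_h$, then
\[
|\Lambda'|=\frac{p-1}{e}\sum_{h\in H}p^{\,n-1-h},
\]
and $H$ is recovered from the digits of the sum in base $p$.
\end{proof}

\begin{nota}\label{nota:Xi}
For $0\leq h\leq n$ put $\Lambda_{\geq h}:=\{\lambda\in\Lambda\mid D_h\leq\ker\lambda\}$. For $1\leq i\leq n$ define
\[
\Xi(W,i):=\sum_{j=0}^{t(i)}(-1)^j\chi_{\Lambda_{\geq i_j}}+(-1)^{t(i)+1}\chi_{\Lambda_{\geq i}},
\qquad
\overline{\Xi(W,i)}:=\chi_\Lambda-\Xi(W,i).
\]
Put $d_0:=1$ if $t(i)$ is odd and $d_0:=0$ if $t(i)$ is even.
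\end{nota}

\begin{lem}\label{lem:Xi}
There is a rational subset $\Lambda(W,i)$ of $\Lambda$ such that $\Xi(W,i)=\chi_{\Lambda(W,i)}$, and
\[
L_i=d_0+e\,|\Lambda(W,i)|.
\]
\end{lem}

\begin{proof}
Put $t:=t(i)$, and write $h_0<\cdots<h_{t+1}$ for the sequence $i_0,\ldots,i_t,i$. Then $\Xi(W,i)=\sum_{j=0}^{t+1}(-1)^j\chi_{\Lambda_{\geq h_j}}$. For $\lambda\in\Lambda_h$, the coefficient of $\chi_\lambda$ is the sum of the signs $(-1)^j$ over the $j$ with $h_j\leq h$. These $j$ form an initial segment, so the coefficient is $0$ or $1$, and it depends only on $h$. This proves the first claim. Since $e\,|\Lambda_{\geq h}|=p^{n-h}-1$, adding up the coefficients gives
\[
e\,|\Lambda(W,i)|=\sum_{j=0}^{t+1}(-1)^jp^{\,n-h_j}-\sum_{j=0}^{t+1}(-1)^j=L_i-d_0.\qedhere
\]
\end{proof}

\section{Step 3: Characters of the trivial source $\bB$-modules}\label{sec:main}

\begin{thm}[{Koshitani--Lassueur \cite[Theorem~7.1]{KL21}}]\label{thm:main}
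Let $p$ be odd, and let $\bB$ be a block with cyclic defect group $D$ of order $p^n$, inertial index $e$ and exceptional multiplicity $m>1$. Let $X$ be a trivial source $\bB$-module with vertex $D_i$, where $1\leq i\leq n$. With Notation~\ref{nota:W} and~\ref{nota:Xi}, abbreviate $L:=L_i=\ell_i\,p^{n-i}$, $\Xi:=\Xi(W,i)$ and $\overline\Xi:=\overline{\Xi(W,i)}$.
\begin{enumerate}[\rm(a)]
\item Assume $e=1$. Then
\[
\chi_X=\begin{cases}
d_0\chi_1+\Xi&\text{if }\chi_1>0,\\
(1-d_0)\chi_1+\overline\Xi&\text{if }\chi_1<0.
\end{cases}
\]
\item Assume $e>1$.

\smallskip\noindent
{\bf(1)} If $D_i=D$ and $W\cong k$, then $X$ is a hook, and $\chi_X$ is a positive vertex in $\Irr^\circ(\bB)$.

\smallskip\noindent
{\bf(2), (4), (5), (6)} If $X$ has one of these types and satisfies the conditions in a row of the following table, then $\chi_X$ is the last entry of that row.
\[
\renewcommand{\arraystretch}{1.45}
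\begin{array}{c|c|c|c|c||c}
&l&\chi_{x_0}&\text{divisibility}&\mu&\chi_X\\ \hline
\text{\rm(i)}&\text{odd}&>0&e\mid L-1&m+1-\frac{L-1}{e}&\sum_{z=0}^l\chi_{x_z}+\overline\Xi\\
\text{\rm(ii)}&\text{even}&>0&e\mid L-1&\frac{L-1}{e}+1&\sum_{z=0}^l\chi_{x_z}+\Xi\\
\text{\rm(iii)}&\text{odd}&<0&e\mid\ell_i&\frac{L}{e}+1&\sum_{z=0}^l\chi_{x_z}+\Xi\\
\text{\rm(iv)}&\text{even}&<0&e\mid\ell_i&m+1-\frac{L}{e}&\sum_{z=0}^l\chi_{x_z}+\overline\Xi
\end{array}
\]

\smallskip\noindent
{\bf(3), (7)} If $X$ has one of these types, then the same holds with the following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c||c}
&\chi_\Lambda&\text{divisibility}&\mu&\chi_X\\ \hline
\text{\rm(i)}&>0&e\mid L-1&m-\frac{L-1}{e}&\overline\Xi\\
\text{\rm(ii)}&<0&e\mid\ell_i&\frac{L}{e}&\Xi
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:reading}
The cases are those of the classification of the trivial source modules in \cite[Theorem~5.3]{HL21}. In \cite{KL21}, the label $\lambda_\kappa$ sends a fixed generator of $D$ to $\zeta^\kappa$, for a primitive $p^n$-th root of unity $\zeta$. The condition $p^h\mid\kappa$ used there therefore means $D_h\leq\ker\lambda_\kappa$, and our $\Xi(W,i)$ is the same as theirs.

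In the March 2020 text of \cite{KL21}, the character $\overline{\Xi(W,i)}$ is displayed as the alternating sum for $\Xi(W,i)$ with each condition $p^h\mid\kappa$ negated. That sum equals $d_0\chi_\Lambda-\Xi(W,i)$. It agrees with our definition when $t(i)$ is odd, but has negative coefficients when $t(i)$ is even. The proof in \cite{KL21} works with $\chi_\Lambda-\Xi(W,i)$ in both cases, and this is the correct reading. We have also made explicit that $t(i)=-1$ whenever no $i_j$ is smaller than $i$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q:=|\Lambda(W,i)|$, so that $L=d_0+eq$ by Lemma~\ref{lem:Xi}. Suppose that the exceptional part of $\chi_X$ has the form $\chi_{\Lambda'}$. Then $\Lambda'$ is rational by Proposition~\ref{prop:rational}. So are $\Lambda(W,i)$ and its complement, and Lemma~\ref{lem:digits} yields
\begin{equation}\label{eq:key}
|\Lambda'|=q\ \Longrightarrow\ \chi_{\Lambda'}=\Xi,
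\qquad\qquad
|\Lambda'|=m-q\ \Longrightarrow\ \chi_{\Lambda'}=\overline\Xi.
\end{equation}

(a) The module $X$ is a quotient of the projective indecomposable $\bB$-module. By Nakayama's lemma, $\wh X$ is a quotient of the lift of that module, which affords $\chi_1+\chi_\Lambda$. Hence $\chi_X=c\chi_1+\chi_{\Lambda'}$ with $c\in\{0,1\}$ and $\Lambda'\subseteq\Lambda$. As $m=p^n-1$ and $L=d_0+q$, Theorem~\ref{thm:HL} gives
\[
c+|\Lambda'|=\ell(X)=\begin{cases}
d_0+q&\text{if }\chi_1>0,\\
(1-d_0)+(m-q)&\text{if }\chi_1<0.
\end{cases}
\]
By Lemma~\ref{lem:digits}, the numbers $|\Lambda'|$, $q$ and $m-q$ are divisible by $p-1$, hence even. Comparing parities, we find that $(c,|\Lambda'|)$ equals $(d_0,q)$ in the first case and $(1-d_0,m-q)$ in the second. Now apply \eqref{eq:key}.

(b) In case (1) we have $L=1$. By Theorem~\ref{thm:HL}, the module $X$ is a hook at a positive vertex, and since $e>1$ every lift of $X$ affords this vertex.

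In the other cases, Theorem~\ref{thm:HN} shows that the non-exceptional part of $\chi_X$ is as stated. It also shows that the exceptional part is $\chi_{\Lambda'}$, where $|\Lambda'|=\mu-1$ for the first table and $|\Lambda'|=\mu$ for the second. Since $e>1$, the equation $L=d_0+eq$ is the division of $L$ by $e$ with remainder. Therefore $q=(L-1)/e$ in the rows where $e\mid L-1$, and $q=L/e$ in the rows where $e\mid\ell_i$. The values of $\mu$ now say that $|\Lambda'|=q$ in each row ending in $\Xi$, and that $|\Lambda'|=m-q$ in each row ending in $\overline\Xi$. Again \eqref{eq:key} completes the proof.
\end{proof}

\begin{rem}
The proof gives a rule which involves neither $W$ nor the vertex. If $\chi_X$ has $\nu$ exceptional constituents, expand $e\nu/(p-1)$ in base $p$. The layer $\Lambda_h$ occurs in $\chi_X$ exactly when the digit of $p^{n-1-h}$ is $1$. For example, if $p=3$, $n=3$ and $e=2$, then the layers have sizes $9$, $3$ and $1$. For $W=\Omega_{D/D_1}(k)$ and $i=2$ we have $L=6$, so $\nu$ is $3$ or $10$. The exceptional part is accordingly $\chi_{\Lambda_1}$ or $\chi_{\Lambda_0}+\chi_{\Lambda_2}$.
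\end{rem}

\end{document}
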